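\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of a Kato-type criterion]{A short proof of the Kato-type criterion near Onsager's critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zero-viscosity limit of Leray--Hopf solutions in a bounded three-dimensional domain. Chen, Liang and Wang showed, by foliating the boundary layer, that Kato's condition rules out anomalous dissipation under a uniform Besov bound of any order above $1/3$ and uniform bounds near the wall. We give a short proof that needs no foliation. The hypotheses force the limiting velocity to vanish on the wall, so the classical commutator estimate applies to its extension by zero. The near-wall bound on the velocity turns out to be unnecessary.
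\end{abstract}

\maketitle

\section{Introduction}

Let $\om\subset\R^3$ be a bounded domain with $C^2$ boundary and let $0<T<\infty$. The velocity $u^\nu$ and pressure $P^\nu$ of a homogeneous incompressible fluid of viscosity $\nu>0$ in $\om$ obey the Navier--Stokes equations
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\p_tu^\nu+\dv(u^\nu\otimes u^\nu)+\na P^\nu=\nu\Delta u^\nu,\qquad \dv u^\nu=0,\\
&u^\nu|_{\p\om}=0,\qquad u^\nu(\cdot,0)=u_0^\nu.
\end{aligned}\right.
\end{equation}
Dropping the viscous term gives the Euler equations
\begin{equation}\label{eu}
\left\{\begin{aligned}
&\p_tu+\dv(u\otimes u)+\na P=0,\qquad \dv u=0,\\
&u\cdot n|_{\p\om}=0,\qquad u(\cdot,0)=u_0,
\end{aligned}\right.
\end{equation}
where $n$ is the outer unit normal.

The limit $\nu\to0$ is singular because the tangential boundary condition is lost. When \eqref{eu} has a smooth solution, Kato \cite{Kato} proved that $u^\nu$ converges to it in $L^\infty_tL^2_x$ exactly when the energy dissipated within distance $O(\nu)$ of the wall tends to zero. Kelliher \cite{Kel} found an equivalent condition in terms of the kinetic energy in the same layer.

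For rough flows the question is tied to Onsager's exponent $1/3$. In the absence of walls, Euler solutions with Besov regularity above $1/3$ conserve energy \cite{CET}, while H\"older solutions below this exponent need not \cite{Isett}. With walls, sufficient conditions for the dissipation to vanish were given by Bardos, Titi and Wiedemann \cite{BTW} in a fixed strip, and by Drivas and Nguyen \cite{DN} in a shrinking layer, whose width is about $\nu^{3/4}$ when the regularity is close to $1/3$. Chen, Liang and Wang \cite{CLW} reached Kato's width $O(\nu)$ for every exponent $\alpha>1/3$. Their boundary layer foliation has since been carried over to compressible flows \cite{CLWX} and to magnetohydrodynamics \cite{LTT,NTT}.

The purpose of this note is to give a short proof of the main theorem of \cite{CLW}, with one hypothesis fewer; see Table \ref{tab}.

\begin{table}[h!]
\centering\small
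\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & layer width & $u^\nu$ in the layer & mollification scales\\ \hline
\cite[Theorem 3]{DN} & $\nu^{3/4+}$ & bounded in $L^\infty_tL^\infty_x$ & one, tied to $\nu$\\ \hline
\cite[Theorem 1.1]{CLW} & $\nu$ & bounded in $L^4_tL^\infty_x$ & $N(\alpha)$, tied to $\nu$\\ \hline
Theorem \ref{main} & $\nu$ & no $L^\infty_x$ bound & one, independent of $\nu$\\ \hline
\end{tabular}
\medskip
\caption{Kato-type criteria for $\alpha$ near $1/3$. The number $N(\alpha)$ is unbounded as $\alpha\downarrow1/3$.}\label{tab}
\end{table}

Let $H$ be the closure in $L^2(\om)$ of the divergence-free fields in $C_c^\infty(\om;\R^3)$. A \emph{Leray--Hopf solution} \cite{Leray,Hopf} is a field $u^\nu\in C_w([0,T];H)\cap L^2(0,T;H_0^1(\om))$ with $u^\nu(0)=u_0^\nu$ that solves \eqref{ns} in distributions, together with a pressure $P^\nu$, and satisfies
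\begin{equation}\label{ei}
\frac12\|u^\nu(t)\|_{L^2}^2+\nu\int_0^t\!\!\int_\om|\na u^\nu|^2\,dxds\le\frac12\|u_0^\nu\|_{L^2}^2
\end{equation}
for almost every $t$. By weak continuity, \eqref{ei} then holds for every $t\in[0,T]$.

We write $d(x)=\dist(x,\p\om)$, $\delta_yf(x)=f(x+y)-f(x)$, and
\[
\om^h=\{x\in\om:\ d(x)>h\},\qquad \Ga_h=\om\setminus\om^h,\qquad \|f\|_{p,U}=\|f\|_{L^p(U\times(0,T))}.
\]
The set $U$ is omitted from the last symbol when $U=\R^3$. The Besov norm is
\[
\|f\|_{B_3^{\alpha,\infty}(U)}=\|f\|_{L^3(U)}+\sup_{y\ne0}|y|^{-\alpha}\|\delta_yf\|_{L^3(U\cap(U-y))}.
\]
Euler solutions are understood as in \cite{DN,CLW}.

\begin{definition}\label{def}
A \emph{weak Euler solution} is a pair $u\in C_w([0,T];H)$, $P\in L^1_{\rm loc}(\om\times(0,T))$ such that
\[
\int_0^T\!\!\int_\om\big(u\cdot\p_t\phi+u\otimes u:\na\phi+P\dv\phi\big)\,dxdt=0
\quad\text{for all }\phi\in C_c^\infty(\om\times(0,T);\R^3).
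\]
\end{definition}

We prove the following.

\begin{theorem}\label{main}
Let $\{u^\nu\}$ be a sequence of Leray--Hopf solutions of \eqref{ns} with $\nu\to0$ and $u_0^\nu\to u_0$ in $L^2(\om)$. Suppose that, for some $\alpha\in(\frac13,1)$ and some $M$ independent of $\nu$,
\begin{gather}
\|u^\nu\|_{L^3(0,T;B_3^{\alpha,\infty}(\om^\nu))}\le M,\label{h1}\\
\|P^\nu\|_{L^2(0,T;L^\infty(\Ga_{4\nu}))}\le M,\label{h2}\\
\lim_{\nu\to0}\nu\int_0^T\!\!\int_{\Ga_{4\nu}}|\na u^\nu|^2\,dxdt=0.\label{h3}
\end{gather}
Then
\begin{equation}\label{goal}
\lim_{\nu\to0}\nu\int_0^T\!\!\int_\om|\na u^\nu|^2\,dxdt=0,
\end{equation}
and a subsequence of $u^\nu$ converges in $L^3(0,T;L^3_{\rm loc}(\om))$ to a weak Euler solution $u$ with $u(0)=u_0$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{CLW} without its assumption that $u^\nu$ is bounded in $L^4(0,T;L^\infty(\Ga_{4\nu}))$. We do not discuss the variant for layers thinner than $\nu$ in \cite[Section 5]{CLW}.
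\end{remark}

\begin{remark}
The proof shows that $u$ conserves energy and that $h^{-1}\|u\|_{3,\Ga_h}^3\to0$ as $h\to0$. Thus \eqref{h1} and \eqref{h3} together exclude limits that slip along the wall. We have not seen this noted before.
\end{remark}

In \cite{DN,CLW} the viscous solution itself is mollified. The mollifier must be narrow to fit next to the wall, yet wide to make the resolved dissipation small, and the foliation serves to reconcile these demands. We send $\nu\to0$ before mollifying, so no resolved dissipation appears. Kato's condition makes $u^\nu$ small on average at distance $\nu$ from the wall. Since $\alpha>1/3$, which is also the threshold for the existence of traces in $L^3$, the Besov bound passes this smallness on to the limit $u$. The zero extension of $u$ then has Besov regularity $\alpha$ on all of $\R^3$. It may be mollified straight across the wall, at the sole cost of the work done by the wall pressure, which is small by \eqref{h2}.

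Several ingredients are borrowed. Deducing \eqref{goal} from energy conservation for the limit is the strategy of \cite[Theorem 5.1]{BTW} and \cite{BBT}, whose hypotheses reach across a fixed neighbourhood of the wall. The commutator estimate is from \cite{CET}, and the near-wall cut-off is used as in \cite{DN,CLW}. The wall pressure appears as a boundary force in the inviscid limit in the work of Quan and Eyink \cite{QE}. Lemma \ref{doubling} is an elementary form of the classical fractional trace and Hardy inequalities (cf.\ \cite[Chapter 1]{Gri}), and the time regularization in Section \ref{sec3} is the familiar one of Serrin \cite{Serrin}. Everything needed beyond textbook facts is proved below.

Section \ref{sec2} collects the elementary estimates. Section \ref{sec3} constructs the limit and establishes its resolved energy balance. Theorem \ref{main} is deduced in Section \ref{sec4}.

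\section{Preliminaries}\label{sec2}

All velocity fields are extended by zero outside $\om$. The extension of an element of $H$ is divergence-free on $\R^3$, and so is orthogonal to gradients. Constants $C$ depend only on $\om$, $T$, $\alpha$, $M$ and $\sup_\nu\|u_0^\nu\|_{L^2}$. Constants $C_\varphi$ may also depend on a test field $\varphi$.

\subsection{Commutator estimates}
Let $\eta_\eps\ge0$ be a standard even mollifier supported in $B_\eps(0)\subset\R^3$, and put $\overline{f_\eps}=\eta_\eps*f$.

\begin{lemma}[\cite{CET}]\label{cet}
If $f\in L^3(\R^3\times(0,T))$ and $\|\delta_yf\|_3\le L|y|^\alpha$ for all $y$, then
\[
\|\na\overline{f_\eps}\|_3\le CL\eps^{\alpha-1},\qquad
\big\|\overline{(f\otimes f)_\eps}-\overline{f_\eps}\otimes\overline{f_\eps}\big\|_{3/2}\le 2L^2\eps^{2\alpha}.
\]
\end{lemma}

\begin{proof}
Apply the inequalities of Minkowski and H\"older to the identities
\begin{gather}
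\overline{f_\eps}-f=\int\eta_\eps(y)\,\delta_yf\,dy,\qquad
\p_j\overline{f_\eps}=-\int\p_j\eta_\eps(y)\,\delta_yf\,dy,\label{moll}\\
\overline{(f\otimes f)_\eps}-\overline{f_\eps}\otimes\overline{f_\eps}
=\int\eta_\eps(y)\,\delta_yf\otimes\delta_yf\,dy-(\overline{f_\eps}-f)\otimes(\overline{f_\eps}-f).\notag\qedhere
\end{gather}
\end{proof}

\subsection{Boundary layer estimates}
For small $h$ we have $|\Ga_h|\le Ch$, and any ball of radius $h$ meets $\p\om$ in a set of area at most $Ch^2$. Integration along the normal segments that fill $\Ga_h$ gives
\begin{align}
\|f\|_{L^2(\Ga_h)}&\le Ch\|\na f\|_{L^2(\Ga_h)},&& f\in H_0^1(\om),\label{poin}\\
h^{-1}\|f\|_{L^1(\Ga_h)}&\le C\|f\|_{L^1(\p\om)}+Ch\|\na f\|_{L^\infty(\om)},&& f\in C^1(\overline\om).\label{layer}
\end{align}
By \eqref{poin}, Kato's condition \eqref{h3} implies Kelliher's condition \cite{Kel},
\begin{equation}\label{kappa}
\kappa_\nu:=\nu^{-1}\|u^\nu\|_{2,\Ga_{4\nu}}^2\longrightarrow0.
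\end{equation}
This is our only use of \eqref{h3}. The next lemma will carry \eqref{kappa} from the scale $\nu$ to all larger scales.

\begin{lemma}[Doubling]\label{doubling}
Let $X$ be a Banach space, let $\alpha\in(\frac13,1)$, and let $F\in L^3(a,b;X)$ satisfy
\[
\|F(\cdot+r)-F\|_{L^3(a,b-r;X)}\le Mr^\alpha\qquad\text{for }0<r<b-a.
\]
If $m$ is the mean of $F$ over $(a,a+\ell)$, then
\[
A(r):=\|F-m\|_{L^3(a,a+r;X)}\le C(\alpha)Mr^\alpha\qquad\text{for }\ell\le r\le\tfrac12(b-a).
\]
\end{lemma}

\begin{proof}
By Jensen's inequality,
\[
A(\ell)^3\le\frac1\ell\int_a^{a+\ell}\!\!\int_a^{a+\ell}\|F(s)-F(s')\|_X^3\,dsds'
\le\frac2\ell\int_0^\ell M^3r^{3\alpha}\,dr\le(M\ell^\alpha)^3.
\]
If $2r\le b-a$, the $L^3$ norm of $F-m$ is at most $A(r)+Mr^\alpha$ on each of the intervals $(a,a+r)$ and $(a+r,a+2r)$. Hence
\[
A(2r)\le2^{1/3}\big(A(r)+Mr^\alpha\big).
\]
The number $K=(2^{\alpha-1/3}-1)^{-1}\ge1$ satisfies $2^{1/3}(K+1)=2^\alpha K$. By induction, $A(r)\le KMr^\alpha$ for all $r=2^k\ell\le b-a$. Since $A$ is nondecreasing, the claim holds with $C(\alpha)=2K$.
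\end{proof}

\section{The limit field and its resolved energy balance}\label{sec3}

We first extract a limit. By \eqref{ei}, $u^\nu$ is bounded in $L^\infty(0,T;H)$. By \eqref{ns}, the functions $t\mapsto\int u^\nu(t)\cdot\phi\,dx$ are then uniformly Lipschitz for each divergence-free $\phi\in C_c^\infty(\om;\R^3)$. The Arzel\`a--Ascoli theorem provides a subsequence and a field $u\in C_w([0,T];H)$, with $u(0)=u_0$, such that
\begin{equation}\label{weak}
u^\nu(t)\rightharpoonup u(t)\quad\text{in }L^2\quad\text{for every }t\in[0,T].
\end{equation}
For fixed $\eps$ it follows that $\overline{u^\nu_\eps}\to\overline{u_\eps}$ pointwise and boundedly, hence in $L^3(\om\times(0,T))$. Also, \eqref{h1} and \eqref{moll} give $\|\overline{u^\nu_\eps}-u^\nu\|_{3,\om^h}\le M\eps^\alpha$ whenever $\nu+\eps<h$. So $u^\nu$ is a Cauchy sequence in $L^3(\om^h\times(0,T))$, and
\begin{equation}\label{strong}
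\|u^\nu-u\|_{3,\om^h}\to0\qquad\text{for every }h>0.
\end{equation}
By Fatou's lemma, $u$ inherits from \eqref{h1} the bounds
\begin{equation}\label{int}
\|u\|_{3,\om}\le M,\qquad\|\delta_yu\|_{3,\om\cap(\om-y)}\le M|y|^\alpha.
\end{equation}

The goal of this section is the following estimate.

\begin{proposition}[Resolved energy balance]\label{prop}
For all small $\eps>0$,
\[
\Big|\,\|\overline{u_\eps}(T)\|_{L^2(\R^3)}^2-\|\overline{u_\eps}(0)\|_{L^2(\R^3)}^2\Big|\le C\eps^{3\alpha-1}+C\eps^{\alpha-1/3}.
\]
\end{proposition}

It rests on two lemmas.

\begin{lemma}[No slip in the limit]\label{noslip}
For all $h>0$ and $y\in\R^3$,
\[
\|u\|_{3,\Ga_h}\le Ch^\alpha,\qquad\|\delta_yu\|_3\le C|y|^\alpha.
\]
\end{lemma}

\begin{proof}
Cover $\p\om$ by finitely many open sets that, in suitably rotated coordinates, have the form
\[
Z=\{x=(x',g(x')+s):\ x'\in D,\ |s|<b\},
\]
where $D$ is a disc, $\om\cap Z=\{s>0\}$, and $s/2\le d(x)\le s$ on $\om\cap Z$. To arrange this, point the third axis along the inner normal at a given boundary point and take $D$ and $b$ small. These sets cover $\Ga_h$ for small $h$. In view of \eqref{int}, we need only consider such $h$, and we may assume $6h\le b$.

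Fix one set $Z$. Put $X=L^3(D\times(0,T))$ and
\[
F^\nu(s)(x',t)=u^\nu(x',g(x')+s,t),
\]
and define $F$ from $u$ in the same way. This change of variables has Jacobian one, and a shift in $s$ is a translation in $x$. Points with $s>2\nu$ lie in $\om^\nu$. So by \eqref{h1}, Lemma \ref{doubling} applies to $F^\nu$ with $a=\ell=2\nu$ and $r=2h$, and yields
\[
\|F^\nu-m^\nu\|_{L^3(2\nu,2h;X)}\le Ch^\alpha\quad\text{for }\nu<h,
\qquad\text{where }m^\nu=\frac1{2\nu}\int_{2\nu}^{4\nu}F^\nu(s)\,ds.
\]
Points with $0<s<4\nu$ lie in $\Ga_{4\nu}$, so $\|m^\nu\|_{L^2(D\times(0,T))}^2\le\kappa_\nu\to0$. Together with \eqref{strong}, this shows that $F^\nu-m^\nu\to F$ almost everywhere along a subsequence. Fatou's lemma gives $\|F\|_{L^3(0,2h;X)}\le Ch^\alpha$. Since $s\le2h$ on $\Ga_h\cap Z$, summing over the cover proves the first bound.

If exactly one of the points $x$ and $x+y$ lies in $\om$, that point belongs to $\Ga_{|y|}$. Therefore $\|\delta_yu\|_3\le M|y|^\alpha+2\|u\|_{3,\Ga_{|y|}}$ by \eqref{int}, which proves the second bound.
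\end{proof}

For a smooth field $\varphi$ on $\R^3\times[0,T]$, not required to vanish on $\p\om$, set
\[
\Lambda(\varphi)=\Big[\int_\om u\cdot\varphi\,dx\Big]_{t=0}^{t=T}
-\int_0^T\!\!\int_\om\big(u\cdot\p_t\varphi+u\otimes u:\na\varphi\big)\,dxdt.
\]

\begin{lemma}[Momentum balance]\label{mom}
If $\dv\varphi=0$, then $|\Lambda(\varphi)|\le C\|\varphi\|_{L^2(0,T;L^1(\p\om))}$.
\end{lemma}

\begin{proof}
Let $\theta=\eta_{\nu/2}*\mathbf 1_{\om^{2\nu}}$. Then $\theta\in C_c^\infty(\om^\nu)$, $0\le\theta\le1$, $\theta=1$ on $\om^{3\nu}$, and $|\na^k\theta|\le C\nu^{-k}$ for $k=1,2$. Test \eqref{ns} with $\theta\varphi$. The pressure enters only through $\dv(\theta\varphi)=\varphi\cdot\na\theta$, which is supported in $\Ga_{4\nu}$. Thus every term is integrable, and weak continuity allows us to integrate over all of $[0,T]$:
\begin{multline*}
\Big[\int_\om\theta u^\nu\cdot\varphi\,dx\Big]_{t=0}^{t=T}
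-\int_0^T\!\!\int_\om\theta\big(u^\nu\cdot\p_t\varphi+u^\nu\otimes u^\nu:\na\varphi\big)\,dxdt\\
=\int_0^T\!\!\int_\om\Big(P^\nu\varphi\cdot\na\theta+(u^\nu\cdot\varphi)(u^\nu\cdot\na\theta)+\nu u^\nu\cdot\Delta(\theta\varphi)\Big)\,dxdt.
\end{multline*}
The tensor $\theta u^\nu\otimes u^\nu$ is bounded in $L^{3/2}(\om\times(0,T))$ by \eqref{h1}, so by \eqref{strong} it converges weakly there to $u\otimes u$. With \eqref{weak}, this shows that the left side tends to $\Lambda(\varphi)$.

On the right, \eqref{h2} and \eqref{layer} bound the contribution of the pressure by
\[
C\int_0^T\|P^\nu\|_{L^\infty(\Ga_{4\nu})}\,\nu^{-1}\|\varphi\|_{L^1(\Ga_{4\nu})}\,dt
\le C\|\varphi\|_{L^2(0,T;L^1(\p\om))}+C_\varphi\nu.
\]
The other two terms contribute at most
\[
C_\varphi\Big(\nu^{-1}\|u^\nu\|_{2,\Ga_{4\nu}}^2+\nu^{-1}\|u^\nu\|_{1,\Ga_{4\nu}}+\nu\|u^\nu\|_{1,\om}\Big)
\le C_\varphi\big(\kappa_\nu+\kappa_\nu^{1/2}+\nu\big),
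\]
which tends to zero by \eqref{kappa}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Put $v=\eta_\eps*u$ and $w=\eta_\eps*v$. These fields are divergence-free, and $\int u(t)\cdot w(s)\,dx=\int v(t)\cdot v(s)\,dx$. By the weak continuity of $u$, they and their spatial derivatives are continuous on $\R^3\times[0,T]$, with compact support. Let $\rho_\tau$ be an even mollifier in time, and apply Lemma \ref{mom} to
\[
\varphi(x,t)=\int_0^T\rho_\tau(t-s)\,w(x,s)\,ds.
\]
The term $\iint u\cdot\p_t\varphi$ vanishes because $\rho_\tau'$ is odd. As $\tau\to0$, we have $(\varphi,\na\varphi)\to(w,\na w)$ pointwise and boundedly for $0<t<T$, while $\varphi\to\frac12w$ at $t=0$ and $t=T$. Hence
\begin{equation}\label{bal}
\frac12\Big|\,\|v(T)\|_{L^2}^2-\|v(0)\|_{L^2}^2\Big|
\le\Big|\int_0^T\!\!\int_{\R^3}u\otimes u:\na w\,dxdt\Big|+C\|w\|_{L^2(0,T;L^1(\p\om))}.
\end{equation}

Since $\int_{\R^3}v\otimes v:\na v\,dx=0$, Lemmas \ref{noslip} and \ref{cet} show that the first term on the right is
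\[
\Big|\int_0^T\!\!\int_{\R^3}\Big(\overline{(u\otimes u)_\eps}-v\otimes v\Big):\na v\,dxdt\Big|\le C\eps^{3\alpha-1}.
\]
For the second term, note that $|w(x,t)|\le C\eps^{-3}\int_{B_{2\eps}(x)}|u(z,t)|\,dz$. Integrating over $x\in\p\om$ and using Fubini's theorem and H\"older's inequality, we get
\[
\|w(t)\|_{L^1(\p\om)}\le C\eps^{-1}\|u(t)\|_{L^1(\Ga_{2\eps})}\le C\eps^{-1/3}\|u(t)\|_{L^3(\Ga_{2\eps})}.
\]
By Lemma \ref{noslip}, the second term in \eqref{bal} is therefore at most $C\eps^{\alpha-1/3}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

\subsection{Vanishing of global dissipation}
Letting $\eps\to0$ in Proposition \ref{prop} gives $\|u(T)\|_{L^2}=\|u_0\|_{L^2}$, and the same argument applies with any $t\in(0,T]$ in place of $T$. By \eqref{ei}, \eqref{weak} and the strong convergence of the data,
\[
\limsup_{\nu\to0}\,2\nu\int_0^T\!\!\int_\om|\na u^\nu|^2\,dxdt
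\le\|u_0\|_{L^2}^2-\liminf_{\nu\to0}\|u^\nu(T)\|_{L^2}^2
\le\|u_0\|_{L^2}^2-\|u(T)\|_{L^2}^2=0
\]
along the subsequence chosen in Section \ref{sec3}. That choice can be made inside any given subsequence, so \eqref{goal} holds for the whole sequence.

\subsection{Convergence to Euler solutions}
The asserted convergence is \eqref{strong}. It remains to find a pressure as in Definition \ref{def}. Given $\phi\in C_c^\infty(\om\times(0,T);\R^3)$, let $q(\cdot,t)$ be the Newtonian potential of $\dv\phi(\cdot,t)$, so that $\Delta q=\dv\phi$ on $\R^3$. The trace theorem and the Calder\'on--Zygmund inequality \cite[Lemma 7.12 and Theorem 9.9]{GT} give, at each time,
\[
\|\na q\|_{L^1(\p\om)}\le C\|q\|_{W^{2,3}(\om)}\le C\|\dv\phi\|_{L^3(\om)}.
\]
The field $\phi-\na q$ is smooth and divergence-free, and equals $-\na q$ on $\p\om$. Moreover $\Lambda(\na q)=-\iint u\otimes u:\na^2q$, because $u(t)$ is orthogonal to gradients. Lemma \ref{mom} and \eqref{int} now yield
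\[
|\Lambda(\phi)|\le|\Lambda(\phi-\na q)|+|\Lambda(\na q)|
\le C\|\na q\|_{L^2(0,T;L^1(\p\om))}+M^2\|\na^2q\|_{3,\om}\le C\|\dv\phi\|_{3,\om}.
\]
Thus $\dv\phi\mapsto\Lambda(\phi)$ is a well-defined bounded linear functional on a subspace of $L^3(\om\times(0,T))$. By the Hahn--Banach theorem there is $P\in L^{3/2}(\om\times(0,T))$ such that $\Lambda(\phi)=\iint P\dv\phi$ for all such $\phi$. This is the identity in Definition \ref{def}, and the proof is complete. \qed

\end{document}
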